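\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\providecommand{\aut}{\mathop{\rm Aut}\nolimits}

\begin{document}

\title[Subdegree growth and ends]{Subdegree growth and the ends of infinite primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20B15; 05C25; 22D05}


\begin{abstract}
The {\em subdegrees} of a transitive permutation group are the sizes of the orbits of a point stabiliser. For an infinite primitive group whose subdegrees are all finite, let $1 = m_0 \leq m_1 \leq \cdots$ list them from the smallest upwards, with multiplicity.

Adeleke and Neumann asked whether this sequence grows fastest for the groups that act distance-transitively on a locally finite graph, and proposed a bound of the form $m_r \leq c(m_1-2)^{r-1}$.

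We prove that the distance-transitive groups are the only ones for which the growth is exponential, and that the proposed bound holds whenever $m_1 \geq 4$. Every other such group that contains an element with an infinite cycle satisfies $m_r \leq C^{\sqrt{r}}$, and the square root cannot be improved. The main step is to show that a vertex-transitive graph with few suborbits has more than one end. The canonical orbital digraph of connectivity one then determines the suborbits.
\end{abstract}

\maketitle

\section{Preliminaries}

Let $G$ be a transitive group of permutations of an infinite set $\Omega$. Permutations act on the right, and $G_\alpha$ is the stabiliser of $\alpha \in \Omega$. The orbits of $G_\alpha$ are the {\em suborbits} of $G$, and their sizes are its {\em subdegrees}. Suborbits correspond to orbits of $G$ on ordered pairs, and a suborbit is {\em self-paired} if the corresponding set of pairs is symmetric. The group is {\em primitive} if it preserves no equivalence relation other than equality and the universal relation.

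For distinct points $\alpha$ and $\beta$, the {\em orbital digraph} $(\Omega, (\alpha, \beta)^G)$ has the images of $(\alpha, \beta)$ as its arcs. Forgetting directions gives an {\em orbital graph}. If $G$ is primitive and has no infinite subdegree, then all these graphs are connected and locally finite. A group of automorphisms of a connected graph is {\em distance-transitive} if, for each $r$, it is transitive on the ordered pairs of vertices at distance $r$.

A connected locally finite graph has {\em more than one end} if the removal of some finite set of vertices leaves two or more infinite components. This property is invariant under quasi-isometry \cite[Proposition 1]{moller:ends}. The graph has {\em connectivity one} if the removal of a single vertex disconnects it. Its {\em lobes} are then the maximal connected subgraphs that have no cut vertex of their own. Joining each lobe to the cut vertices it contains produces the {\em block-cut-vertex tree}. For digraphs these terms refer to the underlying graph.

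\medskip

Suppose now that $G$ acts vertex-transitively on a connected locally finite graph $\Gamma$ with vertex set $\Omega$ and distance function $d$. We write $N(r)$ for the number of orbits of $G_\alpha$ on the ball of radius $r$ about $\alpha$.

Give $\aut \Gamma$ the topology of pointwise convergence. The closure of $G$ has the same orbits on pairs as $G$, and hence the same function $N$. If $G$ is closed, then it is a totally disconnected locally compact group in which each $G_\alpha$ is compact and open. A subset $X$ of $G$ then has compact closure precisely when $\alpha^X$ is finite. Since $\Gamma$ is connected and locally finite, an automorphism with one infinite cycle has only infinite cycles.

Put $\Sigma := \{g \in G \mid d(\alpha, \alpha^g) \leq 1\}$. For $r \geq 1$, the product set $\Sigma^r$ consists of the elements $g$ with $d(\alpha, \alpha^g) \leq r$. Thus $N(r)$ is the number of double cosets $G_\alpha g G_\alpha$ in $\Sigma^r$.

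\begin{lemma} \label{lemma:cosets}
Suppose $G$ is closed, $V$ is a compact open subgroup of $G$, and $X$ is a compact subset of $G$. There is a positive integer $c$ such that, for all $r \geq 1$, the set $X^r$ meets at most $cN(cr)$ double cosets $VgV$.
\end{lemma}

\begin{proof}
Let $W := G_\alpha \cap V$ and $k := |G_\alpha : W|$. Choose $c \geq k^2$ with $X \subseteq \Sigma^c$. Then $X^r$ is covered by $N(cr)$ double cosets of $G_\alpha$. Each of these is a union of at most $k^2$ double cosets of $W$, and each double coset of $W$ lies in a single double coset of $V$.
\end{proof}

\section{Subdegree growth}

Let $G$ be primitive, with no infinite subdegree. For $r \geq 0$, define $m_r$ to be the least integer such that at least $r+1$ suborbits have size at most $m_r$. This definition makes sense even when a subdegree occurs infinitely often, and $(m_r)$ is called the {\em lower subdegree sequence} in \cite{smith:growth}. We put $m := m_1$.

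For integers $t, \ell \geq 2$, let $\Gamma(t, K_\ell)$ be the graph of connectivity one whose lobes are complete graphs on $\ell$ vertices, with $t$ lobes at each vertex. Macpherson \cite{macpherson} proved that these are the only infinite connected locally finite graphs admitting a distance-transitive group; see also Ivanov \cite{ivanov}. They have primitive automorphism groups exactly when $\ell \geq 3$ \cite{jung&watkins}. Counting vertices on spheres shows that, for a distance-transitive group,
\begin{equation} \label{eq:dt}
m = t(\ell-1) \quad \text{and} \quad m_r = m(m-\ell+1)^{r-1} \quad (r \geq 1).
\end{equation}
For given $m$, the growth in (\ref{eq:dt}) is greatest when $\ell = 3$.

Adeleke and Neumann \cite{adeleke&neumann} asked whether these rates are extremal among all infinite primitive groups with finite subdegrees. They suggested that
\begin{equation} \label{eq:AN}
m_r \leq c(m-2)^{r-1}
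\end{equation}
for some number $c$, which might depend on $G$ or might depend only on $m$. The problem was taken up by Smith \cite{smith:growth}, who answered it under additional assumptions on the rate of growth. For groups whose orbital graphs have more than one end, the canonical orbital digraph of \cite{smith:orbital} gives good control of the suborbits. There is no corresponding structure theorem for groups with one end, and to our knowledge the question has remained open for them.

The following theorem answers it, with no assumption on the number of ends.

\begin{thm} \label{thm:main}
Let $G$ be a primitive group of permutations of an infinite set, with no infinite subdegree. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] The group $G$ acts distance-transitively on $\Gamma(t, K_\ell)$ for some $t \geq 2$ and $\ell \geq 3$, and its subdegrees are given by {\rm (\ref{eq:dt})}.
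\item[(ii)] The sequence $m_r^{1/r}$ tends to $1$.
\end{enumerate}
In case {\rm (ii)}, if $G$ has finite point stabilisers or contains an element with an infinite cycle, then there is a constant $C$ such that $m_r \leq C^{\sqrt{r}}$ for all $r$.
\end{thm}

If $m_r$ grows quickly, then balls contain few suborbits. In Section~\ref{section:ends} we show that this forces more than one end. That places us in the setting of \cite{smith:orbital}, and in Section~\ref{section:canonical} we finish the proof by counting suborbits in the block-cut-vertex tree of the canonical orbital digraph. The inequality (\ref{eq:AN}) is deduced in Section~\ref{section:AN}.

\section{Suborbits and ends} \label{section:ends}

Primitivity plays no part in this section. Here $\Gamma$ is any infinite connected locally finite graph, and $G$ is a closed vertex-transitive subgroup of $\aut \Gamma$.

\begin{thm} \label{thm:ends}
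Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\liminf N(r)/r < \infty$;
\item[(b)] $\liminf N(r)/r^2 = 0$, and some element of $G$ has an infinite cycle.
\end{enumerate}
Then $\Gamma$ is quasi-isometric to an infinite locally finite regular tree. In particular, $\Gamma$ has more than one end.
\end{thm}

Two extreme cases are classical. For a distance-transitive group we have $N(r) = r+1$, and the existence of more than one end is the main step in Macpherson's theorem. For a regular group, $N$ is the usual growth function, and the gap between linear and quadratic growth goes back to Justin \cite{justin}.

We divide the proof into four lemmas. The first reduces (a) to (b). Its use of a horofunction is close to the treatment of graphs of linear growth by Tointon and Yadin \cite{tointon&yadin}.

\begin{lemma} \label{lemma:cycle}
If no element of $G$ has an infinite cycle, then $N(r)/r \to \infty$.
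\end{lemma}

\begin{proof}
By K\"{o}nig's lemma, $\Gamma$ contains a geodesic half-line $\alpha_0 \alpha_1 \alpha_2 \ldots$. For each vertex $\gamma$, the integers $d(\gamma, \alpha_n) - n$ are non-increasing in $n$ and are bounded below by $-d(\gamma, \alpha_0)$. Let $b(\gamma)$ be their eventual value.

Fix $i < j$, and suppose that for infinitely many $n$ there is $g_n \in G$ with
\[(\alpha_i, \alpha_{i+n})^{g_n} = (\alpha_j, \alpha_{j+n}).\]
These elements lie in one coset of the compact group $G_{\alpha_i}$, so a subsequence converges to some $g \in G$. Given $\gamma$, for all large $n$ in this subsequence we have $\gamma^g = \gamma^{g_n}$, and therefore
\[b(\gamma^g) + j + n = d(\gamma^g, \alpha_{j+n}) = d(\gamma, \alpha_{i+n}) = b(\gamma) + i + n.\]
Thus $g$ decreases $b$ by $j-i$ at every vertex. Its cycles are then infinite, contrary to hypothesis.

It follows that, for each $k$ and all sufficiently large $n$, the $k$ pairs $(\alpha_i, \alpha_{i+n})$ with $0 \leq i < k$ lie in distinct orbits of $G$. The number of orbits of $G$ on pairs at distance $n$ is $N(n) - N(n-1)$, so this difference tends to infinity.
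\end{proof}

To make use of an element with an infinite cycle, we need the tidy subgroups of Willis. For $a \in G$ and a compact open subgroup $V$, write
\[V_+ := \bigcap_{n \geq 0} a^n V a^{-n} \quad \text{and} \quad V_- := \bigcap_{n \geq 0} a^{-n} V a^n.\]

\begin{thm} {\normalfont(\cite{willis}; see also \cite{moller:structure})} \label{thm:willis}
For every element $a$ of a totally disconnected locally compact group, there is a compact open subgroup $V$ such that $V = V_-V_+ = V_+V_-$ and
\[|V : V \cap x^{-n} V x^n| = |V : V \cap x^{-1} V x|^n\]
for $x \in \{a, a^{-1}\}$ and all $n \geq 1$. \qed
\end{thm}

For the next three lemmas we assume (b). Fix $a \in G$ with an infinite cycle, choose $V$ as in Theorem~\ref{thm:willis}, and put $s := |V : V \cap a^{-1}Va|$. After replacing $a$ by $a^{-1}$ if necessary, we may assume that either $s > 1$ or $a$ normalises $V$. Set
\[U := V_- \quad \text{and} \quad H := \langle U, a \rangle.\]
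We shall show that $H$ has finitely many orbits on $\Omega$, and that it acts on a tree.

\begin{lemma} \label{lemma:normalises}
If $a$ normalises $V$, then $H$ has finitely many orbits on $\Omega$.
\end{lemma}

\begin{proof}
Here $U = V$. Suppose that $H$ has infinitely many orbits. As $\Gamma$ is locally finite, there are then vertices at every distance from the orbit $\alpha^H$. Translating by elements of $H$, we may choose for each $j \geq 1$ a vertex $\gamma_j$ with $d(\alpha, \gamma_j) = d(\alpha^H, \gamma_j) = j$.

The $\gamma_j$ lie in distinct orbits of $H$. Moreover $a$ permutes the orbits of $V$, and no non-trivial power of $a$ preserves one of them, because these orbits are finite. Hence the $n^2$ vertices $\gamma_j^{a^i}$ with $1 \leq i, j \leq n$ lie in distinct orbits of $V$.

All these vertices are within distance $en$ of $\alpha$, where $e := 1 + d(\alpha, \alpha^a)$. Each orbit of $G_\alpha$ meets at most $|G_\alpha : G_\alpha \cap V|$ orbits of $V$. Therefore $n^2 \leq |G_\alpha : G_\alpha \cap V| \, N(en)$ for all $n$, which contradicts (b).
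\end{proof}

The case $s > 1$ is the heart of the proof. We count lexicographically least words, as in Justin's theorem and in Bergman's gap theorem for algebras \cite[Chapter 2]{krause&lenagan}. Our letters are double cosets of $V$, weighted so that the obvious spelling of $a^n$ is optimal.

\begin{lemma} \label{lemma:words}
If $s > 1$, then $H$ has finitely many orbits on $\Omega$.
\end{lemma}

\begin{proof}
For $g \in G$, put
\[\lambda(g) := \log_s |V : V \cap g^{-1}Vg|.\]
The index here is the number of right cosets of $V$ in $VgV$. So $\lambda$ is constant on double cosets of $V$, and $\lambda(gh) \leq \lambda(g) + \lambda(h)$. By Theorem~\ref{thm:willis}, we have $\lambda(a^n) = n$ for $n \geq 0$.

Take as {\em letters} the double coset $A := VaV$ and the finitely many double cosets of $V$ that meet $\Sigma$. Their union $X$ is compact and contains $V$. A word $D_1 \ldots D_n$ {\em represents} the elements of the product set $D_1 \cdots D_n$, and the empty word represents the elements of $V$. Every element of $G$ is represented by some word.

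Choose an integer $M \geq 1$ with $\lambda \leq M$ on $X$. Give $A$ weight $1$ and every other letter weight $M$, and let the weight of a word be the sum of the weights of its letters. Any word representing $g$ has weight at least $\lambda(g)$.

Order the letters so that $A$ is the least. Order words first by weight and then lexicographically, noting that a word cannot be a proper prefix of another of the same weight. This is a well-ordering, and $u' < u$ implies $xu'y < xuy$ for all words $x$ and $y$. Call a word {\em reduced} if it is the least word representing some element of $G$.

We need two properties of reduced words. First, every consecutive subword of a reduced word is reduced. Indeed, let $xuy$ be the least word representing $g$, and write $g = g_1g_2g_3$ with the factors represented by $x$, $u$ and $y$. If a word $u' < u$ represented $g_2$, then the smaller word $xu'y$ would represent $g$. Second, the least word representing $g$ depends only on $VgV$. So, by Lemma~\ref{lemma:cosets}, there is a constant $c$ such that
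\begin{equation} \label{eq:count}
\text{at most $cN(cr)$ reduced words have $r$ or fewer letters.}
\end{equation}

Suppose that for every $n \geq 1$ there is a reduced word $A^nu$ in which $u$ has at least $n$ letters and does not begin with $A$. Let $u_j$ consist of the first $j$ letters of $u$. The $n^2$ words $A^iu_j$ with $1 \leq i, j \leq n$ are distinct and reduced, and each has at most $2n$ letters. By (\ref{eq:count}) we get $n^2 \leq cN(2cn)$ for every $n$, contradicting (b). Hence there is an integer $L \geq 1$ for which no such word exists. Passing to subwords, we conclude that
\begin{equation} \label{eq:tail}
\begin{array}{c}
\text{every reduced word beginning with $A^L$ has the form $A^pu$,}\\
\text{where $p \geq L$ and $u$ has fewer than $L$ letters.}
\end{array}
\end{equation}

Now fix any $g \in G$. For $n \geq 0$, let $w_n$ be the least word representing $a^ng$, and let $f(n)$ be its weight. Since $Aw_n$ represents $a^{n+1}g$, we have $f(n+1) \leq f(n) + 1$. On the other hand,
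\[n = \lambda(a^n) \leq \lambda(a^ng) + \lambda(g^{-1}) \leq f(n) + \lambda(g^{-1}).\]
The integers $f(n) - n$ are therefore non-increasing and bounded below. Choose $k$ such that they are constant for $n \geq k$.

The words $A^Lw_k$ and $w_{k+L}$ both represent $a^{k+L}g$, and they have the same weight. So $w_{k+L}$ is lexicographically no greater than $A^Lw_k$. As $A$ is the least letter, $w_{k+L}$ must begin with $A^L$. By (\ref{eq:tail}), there is $p \geq L$ such that
\[a^{k+L}g \in (VaV)^p X^L.\]

Finally, $V = UV_+$ and $a^{-1}V_+a \leq V$, so $VaV = UaV$. By induction, $(VaV)^p = (Ua)^pV \subseteq HV$. Thus $g \in HF$, where the compact set $F := VX^L$ does not depend on $g$. It follows that $G = HF = F^{-1}H$. Every orbit of $H$ on $\Omega$ therefore meets the finite set $\alpha^{F^{-1}}$.
\end{proof}

The tree in the next lemma is the one constructed by Baumgartner and Willis \cite{baumgartner&willis}. We verify the properties that we need.

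\begin{lemma} \label{lemma:tree}
We have $H \cap V = U$. Moreover, $H$ acts vertex-transitively on an infinite locally finite regular tree, with $U$ as a vertex stabiliser.
\end{lemma}

\begin{proof}
The group $aUa^{-1} = U \cap aVa^{-1}$ is open in the compact group $U$, so it has finite index $q$. The compact groups $U_n := a^{-n}Ua^n$, for $n \geq 0$, form an increasing sequence. Their union $W$ is normalised by $a$, and $H = W\langle a \rangle$. Elements of $W$ have finite cycles, so $W \cap \langle a \rangle = 1$. Hence there is a homomorphism $\eta : H \to \mathbb{Z}$ with kernel $W$ and $\eta(a) = 1$.

Let $h \in H \cap V$, and suppose that $k := \eta(h)$ is non-zero. Inverting $h$ if necessary, we may take $k > 0$. Write $h = ua^k$ with $u \in U_n$. Since $aU_na^{-1} \leq U_n$, we have $h^j \in U_na^{jk}$ for all $j \geq 1$. Then every $a^{jk}$ lies in the compact set $U_nV$, which is impossible because $a$ has infinite cycles. So $h \in U_n \cap V$ for some $n \geq 1$.

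The subgroup $\bigcap_{i=0}^n a^{-i}Va^i$ has index at most $s^n$ in $V$. It is contained in $V \cap a^{-n}Va^n$, whose index is exactly $s^n$, so the two are equal. Hence $h \in a^{-i}Va^i$ for $0 \leq i \leq n$. The same holds for $i \geq n$, because $h \in U_n$. Thus $h \in U$, proving that $H \cap V = U$.

Let $T$ be the graph on the right cosets of $U$ in $H$ in which $Uh$ is joined to $Uah$. The coset $Uah$ depends only on $Uh$, as $aUa^{-1} \leq U$. Call $\eta(h)$ the level of $Uh$. Each vertex has exactly one neighbour on the level above and $q$ neighbours on the level below. There are no cycles, since a lowest vertex of a cycle would have two neighbours above it. The group $H$ acts on $T$ by right multiplication, and $T$ is connected because $U$ and $a$ generate $H$. So $T$ is a regular tree of valency $q + 1 \geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
By Lemma~\ref{lemma:cycle}, condition (a) implies (b), so assume (b). By Lemmas~\ref{lemma:normalises} and \ref{lemma:words}, every vertex of $\Gamma$ lies within bounded distance of $\alpha^H$. Let $T$ be the tree of Lemma~\ref{lemma:tree}. The groups $V$ and $G_\alpha$ are commensurable, and hence so are $U = H \cap V$ and $H_\alpha$.

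Consider the pairs $(Uh, \alpha^h)$ with $h \in H$. By commensurability, each vertex of $T$ and each point of $\alpha^H$ occurs in only finitely many of them. The group $H$ is transitive on these pairs, and both graphs are locally finite. So for each $R$ there is $R'$ such that two pairs within distance $R$ in either coordinate are within distance $R'$ in the other. Since the distances in $T$ and $\Gamma$ are path metrics, the pairs determine a quasi-isometry between the two graphs. The tree $T$ has more than one end, and therefore so does $\Gamma$.
\end{proof}

\section{The canonical orbital digraph} \label{section:canonical}

We return to primitive groups. M\"{o}ller \cite{moller:primitivity} showed that a primitive graph with more than one end can be exchanged for one of connectivity one. We use Smith's form of this result, which applies to arbitrary primitive groups with finite subdegrees.

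\begin{thm} {\normalfont(\cite[Theorem 3.11]{smith:orbital})} \label{thm:canonical}
Let $G$ be a primitive group of permutations of an infinite set, with no infinite subdegree, and suppose that its orbital graphs have more than one end. Then $G$ has a locally finite orbital digraph of connectivity one in which each lobe has at least three vertices and at most one end. The setwise stabiliser of each lobe is primitive on the vertices of that lobe. \qed
\end{thm}

Such a digraph is called {\em canonical}. Its block-cut-vertex tree turns the counting of suborbits into the counting of paths. This use of the canonical digraph is due to Smith \cite{smith:growth}, and we include a proof of the statement we require.

\begin{lemma} \label{lemma:chains}
Let $G$ be as in Theorem~\ref{thm:canonical}, and let $N$ be computed in any orbital graph $\Gamma$ of $G$. Then either $G$ acts distance-transitively on $\Gamma(t, K_\ell)$ for some $t \geq 2$ and $\ell \geq 3$, or $N$ grows exponentially.
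\end{lemma}

\begin{proof}
Fix a canonical orbital digraph, and let $t \geq 2$ be the number of lobes at each point. The group $G$ is transitive on arcs, and hence on lobes. The stabiliser of a lobe is transitive on its vertices, so $G_\alpha$ is transitive on the lobes containing $\alpha$.

By a {\em chain of length $j$} we mean a sequence of points $\alpha_0, \ldots, \alpha_j$ such that $\alpha_{i-1}$ and $\alpha_i$ are distinct and lie in a common lobe $\Lambda_i$, with $\Lambda_i \neq \Lambda_{i+1}$ for each $i$. Chains are the geodesics of the block-cut-vertex tree between points of $\Omega$. Each ordered pair of points is therefore joined by exactly one chain, and the orbits of $G$ on chains correspond to the suborbits.

Suppose first that $G$ is transitive on the chains of each length. The points other than $\alpha$ that share a lobe with $\alpha$ then form a suborbit, so the lobes have a finite size $\ell \geq 3$. Joining any two points that share a lobe gives the graph $\Gamma(t, K_\ell)$. Distance in this graph is length of chains, so $G$ acts distance-transitively on it.

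Otherwise, let $k \geq 1$ be least such that there are chains $\pi$ and $\pi'$ of length $k$ in different orbits of $G$. We claim that any chain $\sigma$ of length at least $k-1$ can be extended by one point so that its last $k$ steps form an image of $\pi$. If $k \geq 2$, use the minimality of $k$ to map the first $k-1$ steps of $\pi$ onto the last $k-1$ steps of $\sigma$, and append the image of the last point of $\pi$. If $k = 1$, use transitivity on the lobes at the final point of $\sigma$ to place an image of $\pi$ there, in a lobe not used by $\sigma$. The same claim holds for $\pi'$.

Start with a chain of length $k-1$ beginning at $\alpha$, and extend it $j$ times, choosing $\pi$ or $\pi'$ each time. The sequence of choices can be read off from the orbit of the resulting chain. So the final points of these $2^j$ chains lie in distinct suborbits. Each extension moves the final point a bounded distance in $\Gamma$, and hence $N(c_0 + c_1j) \geq 2^j$ for suitable constants $c_0$ and $c_1$.
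\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (i) and (ii) are exclusive, because $m - \ell + 1 \geq 2$ in (\ref{eq:dt}). Suppose that (i) fails, and let $\Gamma$ be an orbital graph of $G$, of valency $v$. We claim that $N(n)/n \to \infty$, and that $\liminf N(n)/n^2 > 0$ if $G$ has an element with an infinite cycle. When $\Gamma$ has more than one end, both statements follow from Lemma~\ref{lemma:chains}. Otherwise they follow from Theorem~\ref{thm:ends}, applied to the closure of $G$ in $\aut \Gamma$.

A suborbit in the ball of radius $n$ lies on a single sphere, so it has at most $v^n$ points. Consequently
\begin{equation} \label{eq:convert}
m_r \leq v^n \quad \text{whenever } N(n) > r.
\end{equation}
Given $\varepsilon > 0$, we have $N(\lceil \varepsilon r \rceil) > r$ for all large $r$. By (\ref{eq:convert}), $\limsup m_r^{1/r} \leq v^\varepsilon$, and (ii) follows.

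If $G$ has an element with an infinite cycle, then there is $\delta > 0$ with $N(n) \geq \delta n^2$ for all $n \geq 1$. Taking $n = \lceil \sqrt{(r+1)/\delta} \, \rceil$ in (\ref{eq:convert}) gives $m_r \leq C^{\sqrt{r}}$ for a suitable $C$. If instead $G_\alpha$ is finite, then $m_r \leq |G_\alpha|$ for all $r$.
\end{proof}

\section{The conjecture of Adeleke and Neumann} \label{section:AN}

We can now prove the inequality (\ref{eq:AN}) and identify the groups for which it has the correct order of magnitude.

\begin{cor} \label{cor:AN}
Let $G$ be a primitive group of permutations of an infinite set, with no infinite subdegree, and suppose that $m \geq 4$. Then there is a constant $c$ such that $m_r \leq c(m-2)^{r-1}$ for all $r \geq 1$. Moreover, $m_r/(m-2)^r \to 0$ unless $G$ acts distance-transitively on $\Gamma(t, K_3)$ for some $t$.
\end{cor}

\begin{proof}
In case (i) of Theorem~\ref{thm:main}, both statements follow from (\ref{eq:dt}), since $\ell \geq 3$. In case (ii) they follow from $m_r^{1/r} \to 1$, since $m - 2 \geq 2$.
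\end{proof}

The square root in Theorem~\ref{thm:main} is attained by a product action. Let $P$ be the automorphism group of $\Gamma(2, K_3)$, acting on its vertex set $\Delta$. This group is primitive and not regular, so $G := P \wr S_2$ is primitive on $\Delta^2$ \cite[Lemma 2.7A]{dixon&mortimer}. It contains elements with infinite cycles.

The sphere of radius $i \geq 1$ in $\Gamma(2, K_3)$ has $2^{i+1}$ vertices. The suborbits of $G$ correspond to pairs of distances $i \leq j$, and the suborbit for $(i, j)$ has size between $2^{i+j}$ and $2^{i+j+3}$. The upper bound shows that $G$ falls under case (ii). The lower bound shows that at most $(n+1)^2$ suborbits have size at most $2^n$, and so
\[m_r \geq 2^{\sqrt{r}-2}.\]
Thus, among primitive groups with finite subdegrees that contain an element with an infinite cycle, the fastest growth after the distance-transitive rates is exponential in $\sqrt{r}$.

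\medskip

Three points are not settled here. First, the constant in Corollary~\ref{cor:AN} depends on $G$, and we do not decide whether it can be made to depend on $m$ alone.

Second, when $m = 3$ the inequality (\ref{eq:AN}) says that $(m_r)$ is bounded. This is true if $G$ has a self-paired suborbit of size three. The corresponding orbital graph is trivalent and arc-transitive, and it is not a tree because a primitive graph cannot be bipartite. Its vertex stabilisers are therefore finite \cite{alm}. Without a self-paired suborbit of size three, we obtain only the bounds of Theorem~\ref{thm:main}(ii).

Third, if $G$ has infinite point stabilisers and all its elements have finite cycles, we prove that the growth is subexponential but not that $m_r \leq C^{\sqrt{r}}$. The proof gives this bound as soon as the closure of $G$ contains an element with an infinite cycle. We know of no primitive group with finite subdegrees and infinite stabilisers whose closure lacks such an element.

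\end{document}
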